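\documentclass[oneside]{amsart}
\usepackage[width=170mm,top=30mm,bottom=32mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{teo}{Theorem}
\newtheorem{coro}[teo]{Corollary}
\renewcommand{\theteo}{\Alph{teo}}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\ind}{index}\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\ev}{ev}

\title{On minimal surfaces of Morse index three in $\mathbb{R}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

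\begin{document}

\begin{abstract}
We prove that a complete orientable minimal surface immersed in $\bR^3$ has Morse index three if and only if its total curvature is $8\pi$, with one possible exception: genus two and a single end of multiplicity three. We show that the known surface of this type, due to Chen and Gackstatter, has index at least four. For surfaces with embedded ends, orientable or not, we obtain the full classification: the index is three exactly for the three-ended spheres and the three-ended projective planes. The latter have total curvature $10\pi$. The main step is to show that the index inequalities of Chodosh and Maximo are strict beyond index one. This follows from a count, modulo two, in a compactified space of holomorphic maps to the sphere.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, a minimal surface is a connected complete minimal immersion into $\bR^3$, and its total curvature is the integral of minus the Gaussian curvature. A basic problem is to list the minimal surfaces of small Morse index.

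In the orientable case the list is known up to index two. Index zero characterizes the plane \cite{dCP,FCS,Po}, index one characterizes the catenoid and the Enneper surface \cite{LR}, and index two does not occur \cite{CM}. Nonorientable surfaces have index at least two \cite{Ro,CM}. Toro Cardona, Granada-Palacio and Miranda \cite{TGM} recently showed that the Meeks M\"obius band has index two and that the L\'opez Klein bottle has index three. Together with earlier work, this gives index three for every minimal surface of total curvature $8\pi$ \cite[Corollary C]{TGM}.

Are these all the surfaces of index three? As recalled in \cite{TGM}, the classification is open already for orientable surfaces. Chodosh and Maximo \cite{CM} proved that none is embedded. For immersed surfaces their estimates leave three further classes: tori of total curvature $12\pi$, with any configuration of ends, and one-ended surfaces of genus two and of genus three. Our first result removes the tori and the surfaces of genus three.

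\begin{teo}\label{A}
Let $M$ be an orientable minimal surface which is not a surface of genus two with a single end of multiplicity three. Then $M$ has Morse index three if and only if its total curvature is $8\pi$.
\end{teo}

The surfaces of total curvature $8\pi$ were classified by L\'opez \cite{Lo1}. Hence Theorem \ref{A} describes all orientable surfaces of index three with more than one end, and all those of genus different from two.

We know of only one surface of the type left out, the genus two surface of Chen and Gackstatter \cite{CG}. Whether there are others is an open question; see \cite{LM} for background.

\begin{teo}\label{B}
The Chen--Gackstatter surface of genus two has Morse index at least four.
\end{teo}

If that surface is the only one of its type, then Theorem \ref{A} holds with no exception.

For nonorientable surfaces we obtain a short list, which includes a larger value of the total curvature.

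\begin{teo}\label{C}
A nonorientable minimal surface of Morse index three is one of the following:
\begin{enumerate}
\item[(i)] the L\'opez Klein bottle;
\item[(ii)] a punctured projective plane of total curvature $10\pi$;
\item[(iii)] a surface with a single end, of multiplicity three, whose oriented double cover has genus two, three or four.
\end{enumerate}
\end{teo}

Case (ii) does occur. When the ends are embedded, the classification is complete.

\begin{teo}\label{D}
A minimal surface of finite total curvature with embedded ends, orientable or not, has Morse index three if and only if it is a sphere with three ends or a projective plane with three ends.
\end{teo}

The projective planes in Theorem \ref{D} are those of Kusner \cite{Ku} and Bryant \cite{Br}, whose inversions are the Boy surfaces of least Willmore energy. Their total curvature is $10\pi$. The Oliveira M\"obius band has the same total curvature and index four \cite[Theorem D]{TGM}. Thus the converse of \cite[Corollary C]{TGM} is false for nonorientable surfaces, and $10\pi$ is the first value of the total curvature that does not determine the index.

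These results rest on a general estimate. For a surface whose ends have multiplicities $d_1,\dots,d_r$, we write
\[
e=\sum_{j=1}^r(d_j+1).
\]

\begin{teo}\label{E}
Let $M$ be a minimal surface of finite total curvature.
\begin{enumerate}
\item[(i)] If $M$ is orientable of genus $g$ and $\ind(M)\ge2$, then $3\ind(M)\ge 2g+2e-4$.
\item[(ii)] If $M$ is nonorientable and its oriented double cover has genus $g$, then $3\ind(M)\ge g+2e-3$.
\end{enumerate}
\end{teo}

The bounds of Chodosh and Maximo \cite{CM} are $2g+2e-5$ and $g+2e-4$. Theorem \ref{E} says that they are never attained beyond index one. Both new bounds are attained: (i) by the sphere with four planar ends and index four in \cite{MR}, and (ii) by the projective planes of Theorem \ref{D}. We also obtain the equality case of \cite[Theorem F]{TGM}.

\begin{coro}\label{F}
The oriented double cover of a nonorientable minimal surface has Morse index five if and only if the surface is the Meeks M\"obius band.
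\end{coro}

We now describe the proof of Theorem \ref{E}. The test functions of Ros \cite{Ro} and Chodosh--Maximo \cite{CM} can be read as infinitesimal holomorphic deformations of the Gauss map $\phi$. Karpukhin \cite{Ka} uses such deformations in the same way for harmonic spheres. We use, in addition, all holomorphic maps $\psi$ to the sphere of degree at most that of $\phi$, in the spirit of Hersch \cite{He} and Yang--Yau \cite{YY}. Degree arguments with families of test maps have been applied to higher eigenvalues by Nadirashvili \cite{Na} and Petrides \cite{Pe}.

The condition that the coordinates of $\psi$ be orthogonal to the negative eigenfunctions has only one solution up to rotations, namely $\phi$. If equality holds in the Chodosh--Maximo bound, there are as many equations as unknowns and this solution is nondegenerate. We then count the solutions modulo two in a compactification by pairs of sections, of the kind used in \cite{BDW}. The count is a characteristic number containing the third Stiefel--Whitney class of a bundle of rank three. This class vanishes, so the count is even, which is a contradiction.

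Theorem \ref{B} and the index of the projective planes are obtained by the continuity method of Montiel--Ros \cite{MR} and Nayatani \cite{Nay}, as in \cite{TGM}. In Theorem \ref{B} we solve the period problem for Jacobi fields by means of the period equations of the surface itself. Matinpour \cite{Ma} does the same for the deformations of the Costa surface.

The classification of index three is not finished here. For the exceptional type in Theorem \ref{A} our count has nine equations in seven unknowns and gives no information. We also do not decide case (iii) of Theorem \ref{C}, nor which surfaces in case (ii) with a non-embedded end have index three.

\medskip
\textbf{Structure of the paper.}
Section \ref{s2} collects the known results that we use. Theorem \ref{E} is proved in Section \ref{s3}. Section \ref{s4} treats projective planes with three embedded ends, and Section \ref{s5} contains the proof of Theorem \ref{B}. Theorems \ref{A}, \ref{C} and \ref{D} are proved in Section \ref{s6}, and Corollary \ref{F} in Section \ref{s7}. Appendix \ref{apA} contains two lemmas on Wronskians, and Appendix \ref{apB} an estimate needed in Section \ref{s5}.

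\section{Definitions and preliminary results}\label{s2}

\subsection{Index and nullity of a holomorphic map}
Let $\Sigma$ be a compact Riemann surface of genus $g$ with a smooth conformal metric, and let $\phi:\Sigma\to\bS^2$ be holomorphic of degree $d\ge1$. The form
\[
Q(u)=\int_\Sigma|\nabla u|^2-|\nabla\phi|^2u^2
\]
depends only on $\phi$. Its index and nullity are denoted by $\ind(\phi)$ and $\nul(\phi)$. A \emph{Jacobi field} is a solution of $\Delta u+|\nabla\phi|^2u=0$ on $\Sigma$. The three coordinates of $\phi$ are Jacobi fields.

Suppose that $\tau$ is an anti-holomorphic involution of $\Sigma$ with $\phi\circ\tau=-\phi$. We then choose a $\tau$-invariant metric, and call a function $u$ \emph{odd} if $u\circ\tau=-u$. The index and nullity of $Q$ on odd functions are denoted by $\ind_\cO(\phi)$ and $\nul_\cO(\phi)$.

We use two standard facts. Both remain true in any symmetry class of functions, such as the odd ones.
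\begin{enumerate}
\item[(S1)] If $u\in H^1(\Sigma)$ is $L^2$-orthogonal to the eigenfunctions of $-\Delta-|\nabla\phi|^2$ with negative eigenvalue, then $Q(u)\ge0$, with equality only if $u$ is a Jacobi field.
\item[(S2)] In a $C^1$-continuous family of maps the index is lower semicontinuous. It is constant along a path on which the nullity is constant.
\end{enumerate}

\subsection{Total curvature and ends}
A minimal surface $M$ has finite index if and only if it has finite total curvature \cite{FC,Ro}. Assume that this holds and that $M$ is not a plane.

If $M$ is orientable, it is conformally a punctured compact surface $\Sigma$, and its Gauss map extends to a holomorphic map $\phi$ with $\ind(M)=\ind(\phi)$ \cite{FC}. The total curvature is $4\pi d$, and by \cite{JM}
\begin{equation}\label{JM1}
2d=2g-2+e.
\end{equation}

If $M$ is nonorientable, let $\Sigma$, $g$, $\phi$ and $d$ refer to its oriented double cover, and let $\tau$ exchange the sheets. Then $\ind(M)=\ind_\cO(\phi)$ \cite[Theorem 2.4]{TGM}. The total curvature of $M$ is $2\pi d$, and by \cite{Me,LM}
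\begin{equation}\label{JM2}
d=g-1+e,\qquad d\equiv g-1\pmod 2.
\end{equation}

In both cases $e$ is even. An end is embedded exactly when its multiplicity is one. A surface with a single end of multiplicity one is a plane, by the monotonicity formula. A surface with exactly two ends, both embedded, is a catenoid \cite{Sc,Ku}. Therefore:
\begin{equation}\label{smalle}
\text{$e\ge4$, and if $e=4$ then $M$ is a catenoid or has a single end, of multiplicity three.}
\end{equation}
The only nonorientable surfaces of total curvature at most $8\pi$ are the Meeks M\"obius band, with $6\pi$, and the L\'opez Klein bottle, with $8\pi$ \cite{Me,Lo2}.

\subsection{Jacobi fields and quadratic differentials}\label{ssMR}
Let $\cG$ be the stereographic projection of $\phi$. Consider the meromorphic quadratic differentials $\sigma$ with at most simple poles at the branch points of $\phi$ and no other poles. Let $\hat H(\phi)$ be the complex space of those for which
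\[
\Phi_\sigma=\Big(\tfrac12(1-\cG^2),\ \tfrac i2(1+\cG^2),\ \cG\Big)\frac{\sigma}{d\cG}
\]
has no residues. Let $H(\phi)\subset\hat H(\phi)$ be the real subspace on which all periods of $\Phi_\sigma$ are imaginary.

For a Jacobi field $u$, put $X_u=u\phi+d\phi(\nabla u)$, where the gradient is taken in the metric pulled back by $\phi$. Montiel and Ros \cite[Theorem 5]{MR} proved that $dX_u=\operatorname{Re}\Phi_\sigma$ for a unique $\sigma\in H(\phi)$. They also proved that $u\mapsto\sigma$ maps onto $H(\phi)$, with kernel spanned by the coordinates of $\phi$.

If $u$ is odd, then $\overline{\tau^*\sigma}=-\sigma$ \cite[Theorem 2.5]{TGM}. This condition defines a totally real subspace, so
\begin{equation}\label{oddnul}
\nul_\cO(\phi)\le 3+\dim_\bC\hat H(\phi).
\end{equation}

\section{On the Morse index of holomorphic maps}\label{s3}

We first prove an estimate for arbitrary holomorphic maps and then apply it to Gauss maps.

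\subsection{Abstract setting}

\begin{thm}\label{main}
Let $\phi:\Sigma\to\bS^2$ be holomorphic of degree $d\geq1$, where $\Sigma$ is compact of genus $g$.
\begin{enumerate}
\item[(a)] If $k=\ind(\phi)\ge2$, then $3k\ge4d-2g$.
\item[(b)] If $\phi\circ\tau=-\phi$ for an anti-holomorphic involution $\tau$, and $k=\ind_\cO(\phi)\ge1$, then $3k\ge2d-g-1$.
\end{enumerate}
\end{thm}

Let $f_1,\dots,f_k$ be a basis of eigenfunctions of $-\Delta-|\nabla\phi|^2$ with negative eigenvalue. In case (b) we take only the odd ones. In case (a) we take $f_1>0$. For $F:\Sigma\to\bR^3$ put
\[
m_j(F)=\int_\Sigma f_jF\in\bR^3,\qquad m=(m_1,\dots,m_k).
\]
Note that $m(\phi)=0$.

\begin{lema}\label{global}
Let $\psi:\Sigma\to\bS^2$ be holomorphic of degree at most $d$, and odd in case (b). If $m(\psi)=0$, then $\psi=R\phi$ for some $R\in SO(3)$.
\end{lema}

\begin{proof}
Since $|\psi|=1$, the coordinates of $\psi$ satisfy
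\[
\sum_iQ(\psi_i)=\int_\Sigma|\nabla\psi|^2-|\nabla\phi|^2=8\pi(\deg\psi-d)\le0.
\]
By (S1), each $\psi_i$ is a Jacobi field. Taking the inner product of $\Delta\psi+|\nabla\phi|^2\psi=0$ with $\psi$ gives $|\nabla\psi|=|\nabla\phi|$. So $\psi$ and $\phi$ pull back the round metric to the same metric. Near a regular value of $\phi$, the map $\psi\circ\phi^{-1}$ is then an orientation-preserving local isometry of $\bS^2$, hence a rotation. The identity theorem finishes the proof.
\end{proof}

Let $\cV=H^0(\Sigma,\phi^*T\bS^2)$. We regard its elements as maps to $\bR^3$ orthogonal to $\phi$. The bundle has degree $2d$, so by Riemann--Roch
\begin{equation}\label{RR}
\dim_\bC\cV\ge2d+1-g.
\end{equation}
In case (b), the map $V\mapsto-V\circ\tau$ is an antilinear involution of $\cV$. Hence the space $\cV_\cO$ of odd elements has real dimension $\dim_\bC\cV$. The fields $a\times\phi$, with $a\in\bR^3$, form a three-dimensional subspace $\mathfrak r$ of $\cV$, and of $\cV_\cO$ in case (b).

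\begin{lema}\label{infinitesimal}
The kernel of $m$ on $\cV$ in case (a), and on $\cV_\cO$ in case (b), is $\mathfrak r$.
\end{lema}

\begin{proof}
Clearly $m$ vanishes on $\mathfrak r$. Away from the branch points, an element of $\cV$ is locally $V=Z\circ\phi$, where $Z$ is a conformal vector field on an open subset of $\bS^2$. The Laplacian of $Z$ as a map to $\bR^3$ is
\[
\Delta Z=\operatorname{tr}\nabla^2Z-Z-2(\operatorname{div}Z)\,x,
\]
and $\operatorname{tr}\nabla^2Z=-Z$ because $Z$ is conformal. Thus
\[
\Delta V+|\nabla\phi|^2V=-|\nabla\phi|^2\,\big((\operatorname{div}Z)\circ\phi\big)\,\phi .
\]
The right side is orthogonal to $V$, so $\sum_iQ(V_i)=0$. If $m(V)=0$, then by (S1) each $V_i$ is a Jacobi field, and $\operatorname{div}Z=0$. So $Z$ is a Killing field. Hence $V=a\times\phi$ on an open set, and therefore everywhere.
\end{proof}

By Lemma \ref{infinitesimal} and \eqref{RR},
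\begin{equation}\label{linear}
3k\ge4d-2g-1\quad\text{in case (a)},\qquad 3k\ge2d-g-2\quad\text{in case (b)}.
\end{equation}
For Gauss maps these are the inequalities of \cite{CM}. It remains to exclude equality.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Suppose that $3k=4d-2g-1$. Then equality holds in \eqref{RR}, and
\begin{equation}\label{iso}
m:\cV/\mathfrak r\longrightarrow(\bR^3)^k\quad\text{is an isomorphism.}
\end{equation}

\emph{Step 1: a compact space of pairs.}
Fix a set $A\subset\Sigma$ of $\ell$ distinct points, with $\ell$ so large that $n=d+\ell>2g$. Let $\cP$ be the space of isomorphism classes of pairs $(L,s)$, where $L$ is a holomorphic line bundle of degree $n$ and $s=(s_1,s_2)$ is a nonzero element of $H^0(L)\otimes\bC^2$. Every such $L$ has $h^0(L)=n+1-g$. So $\cP$ is a projective bundle over $\operatorname{Pic}^n(\Sigma)$, and is a compact complex manifold with
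\[
\dim_\bC\cP=2n+1-g.
\]

A pair has no nontrivial automorphisms, and $\cP$ carries a universal pair. In particular, for $x\in\Sigma$ there is a holomorphic bundle $\cF_x\to\cP$ of rank two, with fibre $L_x\otimes\bC^2$ and a section $s\mapsto s(x)$. Put $\cF=\bigoplus_{x\in A}\cF_x$, and let $\ev=(s(x))_{x\in A}$ be the resulting section.

A pair defines a holomorphic map $\psi_s=[s_1:s_2]$ to $\bC P^1=\bS^2$, extended across the divisor $B_s$ of common zeros. Its degree is $n-\deg B_s$. The pair is determined by $\psi_s$ and $B_s$.

The group $SU(2)$ acts on $\cP$ and on $\cF_x$ through the factor $\bC^2$. The element $-1$ acts trivially on both, because it is induced by an automorphism of $L$. So $SO(3)$ acts, $\ev$ is equivariant, and $\psi_{Rs}=R\psi_s$. The action is free on the open set $\cP^*$ where $\psi_s$ is not constant. Hence $U=\cP^*/SO(3)$ is a smooth manifold, and
\[
\dim U=4n-2g-1=4\ell+3k.
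\]
The bundles $\cF_x$ and $\cF$ and the section $\ev$ descend to $U$, and we keep the same names. The real rank of $\cF$ is $4\ell$. We also have the bundle $E=\cP^*\times_{SO(3)}\bR^3$ of rank three over $U$.

\emph{Step 2: a section with one zero.}
If $s^{(\nu)}\to s$ in $\cP$, then $\psi_{s^{(\nu)}}\to\psi_s$ pointwise outside the finite set $B_s$. By dominated convergence, $s\mapsto m_j(\psi_s)$ is continuous on all of $\cP$. It is equivariant, so it defines a continuous section $m_j$ of $E$. Consider the section
\[
\Xi=(\ev,m_1,\dots,m_k)\quad\text{of}\quad\cF\oplus E^{\oplus k},
\]
a bundle whose rank equals $\dim U$.

At a zero of $\ev$ we have $B_s\ge A$, so $\deg\psi_s\le d$. By Lemma \ref{global}, at a zero of $\Xi$ the map $\psi_s$ is a rotation of $\phi$, and then $B_s=A$. So $\Xi$ has exactly one zero $o\in U$. It is the orbit of the pair $\tilde o$ with map $\phi$ and divisor $A$.

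\emph{Step 3: the zero has odd local degree.}
A tangent vector to $\cP$ at $\tilde o$ is a deformation of the pair over $\bC[\epsilon]/(\epsilon^2)$. It lies in the kernel of $d\ev$ exactly when the deformed sections still vanish on $A$. Dividing by the canonical section of $\cO(A)$, we identify such vectors with first-order deformations of a pair of degree $d$ without common zeros. These are the first-order deformations of the map $\phi$. Thus differentiating $\psi_s$ gives an isomorphism
\[
\ker d\ev\cong\cV.
\]
Since $\dim_\bC\cV=2d+1-g=\dim_\bC\cP-2\ell$, the differential $d\ev$ is onto at $\tilde o$.

We can therefore choose coordinates $(\xi,\zeta)\in\bR^{4\ell}\times\bR^{3k}$ centred at $o$, and local trivializations, in which $\Xi=(\xi,m(\xi,\zeta))$. Along $\{\xi=0\}$ near $o$ the divisor $B_s$ equals $A$, so $\psi_s$ depends smoothly on $\zeta$. Hence $m(0,\zeta)$ is smooth, and its derivative at $\zeta=0$ is the isomorphism \eqref{iso}. The homotopy $(\xi,m(\lambda\xi,\zeta))$, for $0\le\lambda\le1$, vanishes only at the origin. So the local degree of $\Xi$ at $o$ is $\pm1$.

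\emph{Step 4: the total count is even.}
All cohomology has coefficients in $\bZ_2$. We claim that
\begin{equation}\label{w3}
w_3(E)=0.
\end{equation}
The unit sphere bundle of $E$ is $\cP^*\times_{SO(3)}\bC P^1$. This is the projectivization of the complex bundle $\cF_x\to U$, for any $x$. By the Leray--Hirsch theorem, pulling back to a projective bundle is injective in cohomology. The pullback of $E$ to its own sphere bundle has a nowhere vanishing section. This proves \eqref{w3}.

Let $K\subset U$ be the zero set of $m_1$. If $\psi_s$ is constant, then $m_1(\psi_s)\ne0$, because $f_1>0$. So the zero set of $m_1$ in $\cP$ is a compact subset of $\cP^*$, and $K$ is compact.

Pulling back Thom classes by the sections gives classes
\[
\varepsilon(m_1)\in H^3(U,U\setminus K),\qquad\varepsilon(\Xi)\in H^{\dim U}(U,U\setminus\{o\}).
\]
By Step 3, $\varepsilon(\Xi)$ is the generator. Its image in the compactly supported cohomology of $U$ is therefore nonzero. On the other hand, the Thom class of a direct sum is the product of the Thom classes. So the image of $\varepsilon(\Xi)$ in $H^{\dim U}(U,U\setminus K)$ is
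\[
\varepsilon(m_1)\smile w_{4\ell}(\cF)\smile w_3(E)^{k-1}.
\]
This is zero by \eqref{w3}, since $k\ge2$. We have reached a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Suppose that $3k=2d-g-2$. Then equality holds in \eqref{RR}, and $m:\cV_\cO/\mathfrak r\to(\bR^3)^k$ is an isomorphism. We repeat Step 1 with a set $A$ that is invariant under $\tau$.

Let $J(v_1,v_2)=(-\bar v_2,\bar v_1)$. This map commutes with $SU(2)$ and induces the antipodal map of $\bS^2$. Define
\[
T(L,s)=(\tau^*\bar L,\ Js\circ\tau).
\]
Since $(L,-s)\cong(L,s)$, the map $T$ is an anti-holomorphic involution of $\cP$. It commutes with $SO(3)$, and $\psi_{Ts}=-\psi_s\circ\tau$. The formula $(v_x)_{x\in A}\mapsto(Jv_{\tau(x)})_{x\in A}$ lifts $T$ to an antilinear map of $\cF$ that preserves $\ev$. The square of the lift sends $(L,s,v)$ to $(L,-s,-v)$, so it is the identity.

The fixed set $\cP^T$ contains $\tilde o$ and is a closed manifold of real dimension $2n+1-g$. An odd map is not constant, so $\cP^T\subset\cP^*$. Thus $U'=\cP^T/SO(3)$ is a closed submanifold of $U$, and
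\[
\dim U'=2n-g-2=2\ell+3k.
\]
The fixed part $\cF'$ of $\cF$ is a real bundle of rank $2\ell$ over $U'$, and $\Xi=(\ev,m)$ is a continuous section of $\cF'\oplus E^{\oplus k}$.

As in Step 2, its only zero is $o$. The surjection $d\ev$ of Step 3 commutes with the antilinear involutions. So it restricts to a surjection between the fixed parts, with kernel $\cV_\cO$. The rest of Step 3 shows that the local degree at $o$ is $\pm1$. Hence
\[
\big\langle w_{2\ell}(\cF')\smile w_3(E)^k,[U']\big\rangle=1.
\]
Since $k\ge1$, this contradicts \eqref{w3}.
\end{proof}

\subsection{Application to minimal surfaces}

\begin{proof}[Proof of Theorem \ref{E}]
In the orientable case, \eqref{JM1} gives $4d-2g=2g+2e-4$, and we apply Theorem \ref{main}(a). In the nonorientable case the index is positive \cite{Ro}, and \eqref{JM2} gives $2d-g-1=g+2e-3$. We apply Theorem \ref{main}(b).
\end{proof}

\section{Minimal projective planes with three embedded ends}\label{s4}

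The goal of this section is the following computation.

\begin{thm}\label{RP2}
Every minimal projective plane of finite total curvature with exactly three ends, all embedded, has Morse index three.
\end{thm}

By \eqref{JM2}, these surfaces have $d=5$. We show that their ends are planar and that their odd nullity is four, and then compute the index of one of them.

\subsection{The ends}
The next lemma is stated in \cite{KS}, where it is attributed to Kusner. It fails for projective planes with more ends \cite{HK}, so we include a proof. The use of triple points is in the spirit of \cite{Ku}.

\begin{lema}\label{planar}
The ends of a surface as in Theorem \ref{RP2} are planar.
\end{lema}

\begin{proof}
The $j$-th end is a graph over the exterior of a disc in a plane $N_j^\perp$, with $|N_j|=1$, and on it $\langle x,N_j\rangle=a_j\log|x|+O(1)$ \cite{Sc}. The fluxes of the ends add up to zero, so $\sum_ja_jN_j=0$. Suppose that some $a_j\ne0$.

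The density of the surface at infinity is three, and the surface is not a cone. By the monotonicity formula, no point of $\bR^3$ has three preimages.

For large $\rho$, use a cutoff between radii $\rho$ and $2\rho$ to deform the $j$-th graph into the plane $\Pi_j=\{\langle x,N_j\rangle=a_j\log\rho\}$. For $|x|\ge\rho/2$ the modified end satisfies $\langle x,N_j\rangle=a_j\log\rho+O(1)$, uniformly in $\rho$. A point of this region common to the three modified ends would give
\[
0=\sum_ja_j\langle x,N_j\rangle=\Big(\sum_ja_j^2\Big)\log\rho+O(1),
\]
which is impossible for large $\rho$. So the modified surface has no triple points. For the same reason, the planes $\Pi_j$ have no common point.

Take a very large ball $B$ whose centre lies on none of these planes. Replace $\Pi_j\setminus B$ by the image of the disc $\Pi_j\cap B$ under inversion in $\partial B$. The three caps have no common point. After rounding the corners we obtain an immersion of the closed projective plane without triple points. A small generic perturbation has none either. But a generic immersion of a closed surface has a number of triple points congruent to its Euler characteristic modulo two \cite{Ba}. This is a contradiction.
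\end{proof}

\subsection{The nullity of a rational map of degree five}
Let $P_j$ be the space of polynomials of degree at most $j$, viewed as sections of $\cO(j)$ over $\overline\bC$. Let $W(u,v)=uv'-u'v$. Write a rational map of degree five as $\cG=s_1/s_2$, with $s=(s_1,s_2)\in P_5^2$, and define
\[
D_s:P_5^2\to P_8,\qquad D_s(v)=W(v_1,s_2)+W(s_1,v_2).
\]
This is the derivative of the Wronskian at $s$.

\begin{lema}\label{wronski}
$\dim_\bC\hat H(\phi)\le\dim\operatorname{coker}D_s$.
\end{lema}

\begin{proof}
Let $\sigma\in\hat H(\phi)$. Since there are no residues, there is a trace-free rational matrix $Y$, unique up to a constant, with
\[
dY=\begin{pmatrix}-\cG&\cG^2\\-1&\cG\end{pmatrix}\frac{\sigma}{d\cG}.
\]
Regard $s$ as a column vector. Then $Y's=0$. Put $v=Ys$.

We claim that $v\in P_5^2$, that is, $v$ is a holomorphic section of $\cO(5)^2$. Take a local coordinate $z$ centred at a point of branch order $b\ge0$. The construction is equivariant under M\"obius transformations of the target, so we may assume that $\cG=\cG_0+O(z^{b+1})$ with $\cG_0$ finite. The form $\sigma/d\cG$ has a pole of order at most $b+1$. Hence the polar part of $Y$ is a function with a pole of order at most $b$ times a constant matrix that kills $(\cG_0,1)^t$. So $Y(\cG,1)^t$ is holomorphic, and the claim follows.

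Since $v'=Ys'$, we have
\[
D_s(v)=\det(Ys,s')+\det(s,Ys')=\operatorname{tr}(Y)\det(s,s')=0.
\]
If $v=Y_0s$ for a constant matrix $Y_0$, then $Y-Y_0$ kills both $s$ and $s'$, so $\sigma=0$. Thus $\hat H(\phi)$ injects into $\ker D_s/(\mathfrak{sl}_2\cdot s)$. This quotient has dimension $12-\operatorname{rank}D_s-3=\dim\operatorname{coker}D_s$.
\end{proof}

\begin{prop}\label{nul4}
The Gauss map of a surface as in Theorem \ref{RP2} has odd nullity four.
\end{prop}

\begin{proof}
By \eqref{oddnul} and Lemmas \ref{wronski} and \ref{corank}, the odd nullity is at most four. Let $X$ be the immersion. Its ends are planar, so the support function $\langle X,\phi\rangle$ is bounded and extends to an odd Jacobi field on $\Sigma$. This field is not of the form $\langle a,\phi\rangle$, since otherwise the surface would be a cone with vertex $a$.
\end{proof}

\subsection{The index of Kusner's surface}
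Consider the maps $\phi_t$ given by
\[
\cG_t=\frac{s_1}{s_2},\qquad s_1=z^5-tz^2,\quad s_2=tz^3+1,\qquad 0\le t\le\sqrt5 .
\]
They have degree five and are odd with respect to $\tau(z)=-1/\bar z$. The Gauss map of Kusner's projective plane with three planar ends is $\phi_{\sqrt5}$ \cite{Ku}.

\begin{prop}\label{kusner}
$\ind_\cO(\phi_{\sqrt5})=3$.
\end{prop}

\begin{proof}
The inequality \eqref{linear} gives $\ind_\cO(\phi_{\sqrt5})\ge3$. We prove the upper bound.

The branch values of $\cG_0=z^5$ lie on an equator, so $\ind_\cO(\phi_0)=4$ by \cite[Theorem 3.4]{TGM}. For $t<\sqrt5$, Lemmas \ref{wronski} and \ref{onto} and \eqref{oddnul} show that the odd nullity is three. By (S2), the odd index is four for all $t<\sqrt5$.

The maps $z\mapsto e^{2\pi i/3}z$ and $z\mapsto\bar z$ commute with $\tau$ and preserve the forms $Q_t$. Let $\cS$ be the space of odd functions that are invariant under the first and change sign under the second. Let $\cS'$ be the sum of the other isotypic components of the odd functions. These two spaces are orthogonal for every $Q_t$. Their indices are lower semicontinuous with constant sum on $[0,\sqrt5)$, so each is constant there.

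The function $\operatorname{Im}(z^3)(1+|z|^{10})^{-3/5}$ belongs to $\cS$. It is an eigenfunction of the Laplacian of the metric pulled back by $\phi_0$, with eigenvalue $\frac35\cdot\frac85<2$. So $Q_0$ is negative on it. Hence the index on $\cS'$ is at most three for $t<\sqrt5$, and also for $t=\sqrt5$ by (S2).

It remains to see that $Q_{\sqrt5}\ge0$ on $\cS$. Write $|s|^2=|s_1|^2+|s_2|^2$. In the flat metric,
\[
\Delta\log|s|^2=\frac{4|W(s_1,s_2)|^2}{|s|^4},\qquad|\nabla\phi|^2=\frac{8|W(s_1,s_2)|^2}{|s|^4}.
\]
For $t=\sqrt5$ the vector $v=(\sqrt5z^2,1)$ satisfies $D_s(v)=0$. Replace $s$ by $s+i\epsilon v$ in the first identity and differentiate at $\epsilon=0$. We find that
\[
\frac{d}{d\epsilon}\Big|_{\epsilon=0}\log|s+i\epsilon v|^2=2\sqrt5\,\frac{(1+|z|^4)\operatorname{Im}z^3}{|s|^2}
\]
is a Jacobi field. It vanishes on the boundary of each of the six lunes $j\pi/3<\arg z<(j+1)\pi/3$, and nowhere inside them. So $Q_{\sqrt5}\ge0$ on functions that vanish on these boundaries. Every function in $\cS$ does.
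\end{proof}

\begin{proof}[Proof of Theorem \ref{RP2}]
By Lemma \ref{planar}, the ends are planar. Modulo similarities, the minimal projective planes with three embedded planar ends form a closed disc with one boundary point removed; see \cite{Br} and \cite[Theorem 17]{KS}. In particular, each of them is joined to Kusner's surface by a continuous family of Weierstrass data of such surfaces. Along this family the Gauss maps have degree five and, by Proposition \ref{nul4}, odd nullity four. The result follows from (S2) and Proposition \ref{kusner}.
\end{proof}

\section{The Chen--Gackstatter surface of genus two}\label{s5}

This surface \cite{CG} is defined on the curve $\Sigma$ of genus two given by
\[
\cG^2=\rho^2\,\frac{z(z^2-a^2)}{z^2-1},\qquad a>1,\quad\rho>0.
\]
Its Gauss map is $\cG$, its height differential is $dz$, and its end is at $z=\infty$. Write $[\omega]\in H^1(\Sigma,\bC)$ for the class of a meromorphic form without residues. The constants $a$ and $\rho$ solve the period equation
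\begin{equation}\label{period}
[\cG\,dz]=\overline{[dz/\cG]}.
\end{equation}
Put $R^2=\rho^2a^{3/2}$. We show in Lemma \ref{estimates} that
\begin{equation}\label{R}
1<a<3,\qquad 1<R^2<\sqrt3 .
\end{equation}

\subsection{The deformation family and its branch values}
We have
\begin{equation}\label{logder}
\frac{d\cG}{\cG}=\frac{q(z)\,dz}{2z(z^2-a^2)(z^2-1)},\qquad q(z)=z^4+(a^2-3)z^2+a^2 .
\end{equation}
Since $1<a<3$, the polynomial $q$ has four simple roots, and at each of them $z^2$ is not real. The eight points above these roots are all the branch points of $\cG$. At a root, $|z^2|=a$ and $2\operatorname{Re}z^2=3-a^2$. Therefore $|z^2-a^2|^2=2a^2(a^2-1)$ and $|z^2-1|^2=2(a^2-1)$. It follows that all branch values lie on the circle $|\cG|=R$.

For $1/R\le\lambda\le1$, let $\phi_\lambda$ be the map to $\bS^2$ given by $\lambda\cG$. The automorphism $\varrho(z,\cG)=(-z,i\cG)$ rotates each $\phi_\lambda$ by a right angle about the vertical axis. We call a function \emph{invariant} if $u\circ\varrho=u$, and \emph{alternating} if $u\circ\varrho=-u$. The two classes are orthogonal for the form $Q$ of each $\phi_\lambda$.

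\subsection{On the nullity of the deformation family}

\begin{prop}\label{nojacobi}
For $1/R\le\lambda\le1$, the map $\phi_\lambda$ has no nonzero alternating Jacobi field.
\end{prop}

\begin{proof}
Let $u$ be an alternating Jacobi field, and let $\sigma$ be as in Section \ref{ssMR}. No nonzero combination of the coordinates of $\phi_\lambda$ is alternating, so it suffices to show that $\sigma=0$.

The third coordinate of $X_u$ is alternating. So the form $\omega=\cG\sigma/d\cG$ satisfies $\varrho^*\omega=-\omega$. It is then invariant under the hyperelliptic involution $\varrho^2$ and descends to the $z$-sphere. There it has at most double poles at the roots of $q$, no other poles, and no residues. Hence $\omega=dF$, where $F$ is an odd rational function with at most simple poles at those roots. The space of such functions has the basis $z^3/q$, $z/q$. By \eqref{logder}, another basis is
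\[
F_1=\frac{\cG}{d\cG/dz}-2z=-4(a^2-1)\frac{z^3}{q},\qquad F_2(z)=F_1(a/z)=-4a(a^2-1)\frac zq .
\]
The first two components of $\Phi_\sigma$ have imaginary periods exactly when
\begin{equation}\label{jacperiod}
\lambda^2[\cG\,dF]=\overline{[dF/\cG]}.
\end{equation}

Integration by parts gives $[\cG\,dF_1]=-3[\cG\,dz]$ and $[dF_1/\cG]=-[dz/\cG]$. By \eqref{period}, this is the first of the identities
\begin{equation}\label{eigen}
[\cG\,dF_1]=3\,\overline{[dF_1/\cG]},\qquad[\cG\,dF_2]=\frac{R^4}{3}\,\overline{[dF_2/\cG]}.
\end{equation}
The second is the pullback of the first by the automorphism $(z,\cG)\mapsto(a/z,R^2/\cG)$ of $\Sigma$.

The classes $[dF_1/\cG]$ and $[dF_2/\cG]$ are independent. Indeed, suppose that $[dF/\cG]=0$ for a combination $F$ of $F_1$ and $F_2$. Then $F\,d(1/\cG)=dH$ for a meromorphic function $H$. The form $F\,d(1/\cG)$ is regular at the branch points, so $H$ has at most simple poles at the three zeros of $\cG$ and no other poles. By Riemann--Roch, $H=\alpha+\beta/\cG$ for constants $\alpha,\beta$. So $F$ is constant, and being odd it is zero.

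Now write $F=c_1F_1+c_2F_2$. Equations \eqref{jacperiod} and \eqref{eigen} give
\[
3\lambda^2c_1=\bar c_1,\qquad\tfrac13\lambda^2R^4c_2=\bar c_2 .
\]
By \eqref{R}, we have $3\lambda^2\ge3/R^2>1$ and $\lambda^2R^4/3<1$. Hence $c_1=c_2=0$, and $\sigma=0$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Suppose that an open vertical hemisphere contains no branch value of $\phi_\lambda$. Its preimage consists of three discs, each containing one zero, or each containing one pole, of $\cG$. For such a zero or pole $p$, labelled by its $z$-coordinate, let $u_p$ be the absolute value of the third coordinate of $\phi_\lambda$ on the disc of $p$, and zero elsewhere. The form $Q$ vanishes identically on the span of these functions.

For $\lambda=1/R$ all branch values lie on the equator. The functions $u_a-u_{-a}$ and $u_1-u_{-1}$ are alternating and span a plane on which $Q$ vanishes. By (S1) and Proposition \ref{nojacobi}, the index on alternating functions is at least two. By (S2) and Proposition \ref{nojacobi}, the same is true for $\lambda=1$.

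For $\lambda=1$ the hemisphere $|\cG|<1$ contains no branch value, because $R>1$. The functions $u_0$ and $u_a+u_{-a}$ are invariant and span a plane on which $Q$ vanishes. Every function in this plane is zero on the open set $|\cG|>1$. By unique continuation, the plane contains no nonzero Jacobi field. By (S1), the index on invariant functions is at least two.

Adding the two classes gives $\ind(\phi_1)\ge4$. \qed

\section{Minimal surfaces with Morse index three}\label{s6}

\begin{proof}[Proof of Theorem \ref{A}]
Surfaces of total curvature $8\pi$ have index three by \cite[Corollary C]{TGM}. Conversely, let $M$ be orientable of index three. Theorem \ref{E} gives $2g+2e\le13$, so $g+e\le6$. Recall that $e$ is even and at least four.

If $e=6$, then $g=0$, and \eqref{JM1} gives $d=2$.

If $e=4$, then $g\le2$ and $d=g+1$. For $g=0$ the Gauss map has degree one, and the index is one. For $g=1$ we have $d=2$. For $g=2$, the surface has a single end of multiplicity three by \eqref{smalle}, which is the excluded type.

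So $d=2$, and the total curvature is $8\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Theorem \ref{E} gives $g+2e\le12$, so $e$ is four or six.

If $e=6$, then $g=0$, and \eqref{JM2} gives $d=5$. This is case (ii).

If $e=4$, then $g\le4$ and $d=g+3$. By \eqref{smalle}, there is a single end, of multiplicity three. For $g=0$ the surface is the Meeks M\"obius band, which has index two \cite[Theorem A]{TGM}. For $g=1$ it is the L\'opez Klein bottle. The remaining values of $g$ give case (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $M$ have index three and $r$ ends, all embedded, so that $e=2r$. The catenoid has index one, so \eqref{smalle} gives $e\ge6$. The two previous proofs then show that $e=6$ and $g=0$. Thus $M$ is a sphere or a projective plane with three ends.

Conversely, a sphere with three embedded ends has total curvature $8\pi$ by \eqref{JM1}, and hence index three. A projective plane with three embedded ends has index three by Theorem \ref{RP2}.
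\end{proof}

\section{Oriented double covers of least index}\label{s7}

\begin{proof}[Proof of Corollary \ref{F}]
Let $M$ be nonorientable, and suppose that its oriented double cover has genus $g$ and index five. Each end of $M$ lifts to two ends of the same multiplicity. Theorem \ref{E}(i), applied to the cover, gives $15\ge2g+4e-4$, where $e$ refers to $M$. Hence $e=4$ and $g\le1$.

By \eqref{JM2}, the total curvature of $M$ is at most $8\pi$. So $M$ is the Meeks M\"obius band or the L\'opez Klein bottle. Their double covers have index five and seven, respectively \cite[Theorem F]{TGM}. This proves both implications.
\end{proof}

\appendix

\section{Auxiliary computations with Wronskians}\label{apA}

\begin{lema}\label{corank}
If $s_1,s_2\in P_5$ have no common zero on $\overline\bC$, then $\dim\operatorname{coker}D_s\le1$.
\end{lema}

\begin{proof}
A linear functional $c$ on $P_8$ defines a skew form $\omega_c(u,v)=c(W(u,v))$ on $P_5$. With $c_j=c(z^j)$, its entries are
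\[
p_{ij}=\omega_c(z^i,z^j)=(j-i)\,c_{i+j-1}.
\]
The functional vanishes on the image of $D_s$ exactly when $s_1,s_2\in\ker\omega_c$.

Suppose that there is a two-dimensional space of such functionals. The forms $\omega_c$ descend to the four-dimensional quotient $P_5/\langle s_1,s_2\rangle$. Their Pfaffian is quadratic in $c$, so it vanishes for some $c\ne0$. This $\omega_c$ has rank two, and therefore
\begin{equation}\label{plucker}
p_{hi}p_{jl}-p_{hj}p_{il}+p_{hl}p_{ij}=0\quad\text{for all }h,i,j,l.
\end{equation}
We show that the elements of $\ker\omega_c$ have a common zero, which is a contradiction. The Wronskian is $SL_2$-equivariant, and $c$ vanishes on the eighth power of some nonzero linear form. So we may assume that $c_0=0$.

Suppose first that $c_1\ne0$. After a translation in $z$ we also have $c_2=0$. Apply \eqref{plucker} with $(h,i)=(0,2)$ and with $(j,l)$ equal successively to $(1,3)$, $(1,4)$, $(1,5)$, $(3,4)$, $(3,5)$, $(4,5)$. This gives $c_3=\dots=c_8=0$. The only nonzero entry above the diagonal is then $p_{02}$. So every element of the kernel vanishes at $z=0$.

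Suppose now that $c_1=0$, and let $\nu\ge2$ be the least index with $c_\nu\ne0$. If $\nu\le6$, there are indices $0\le h<i<j<l\le5$ with $h+l=i+j=\nu+1$. Then $p_{hi}=p_{hj}=0$ and $p_{hl}p_{ij}\ne0$, contrary to \eqref{plucker}. So $\nu\ge7$, and only $p_{35}$ and $p_{45}$ can be nonzero above the diagonal. Every element of the kernel then has degree at most four, that is, it vanishes at $\infty$.
\end{proof}

\begin{lema}\label{onto}
For $s=(z^5-tz^2,\ tz^3+1)$ with $t^2\ne5$, the map $D_s$ is onto.
\end{lema}

\begin{proof}
The image is spanned by the polynomials
\[
A_j=W(s_1,z^j)=(j-5)z^{j+4}-t(j-2)z^{j+1},\qquad B_j=W(s_2,z^j)=t(j-3)z^{j+2}+jz^{j-1},
\]
for $0\le j\le5$. From $B_3,A_1,A_4$ we obtain successively $z^2,z^5,z^8$. From $A_2,B_4,B_1$ we obtain $z^6,z^3,1$. Finally $A_0-tB_2=(t^2-5)z^4$, and then $B_2$ and $A_3$ give $z$ and $z^7$.
\end{proof}

\section{Explicit estimates}\label{apB}

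\begin{lema}\label{estimates}
The constants of Section \ref{s5} satisfy $1<a<3$ and $1<R^2<\sqrt3$.
\end{lema}

\begin{proof}
Evaluating \eqref{period} on the cycles above $[0,1]$ and $[1,a]$ gives
\begin{equation}\label{two}
\int_0^1|\cG|\,dz=\int_0^1\frac{dz}{|\cG|},\qquad\int_1^a|\cG|\,dz=\int_1^a\frac{dz}{|\cG|}.
\end{equation}

On $(1,a)$ put $\gamma=|\cG|/R$, so that $\gamma(a/z)=1/\gamma(z)$. Since $q=(z^2-a)^2+(a+3)(a-1)z^2>0$, equation \eqref{logder} shows that $\gamma$ is decreasing. In particular $\gamma>1$ on $(1,\sqrt a)$. The second equation in \eqref{two} and the substitution $z\mapsto a/z$ give
\[
R^2\int_1^a\gamma\,dz=\int_1^a\gamma\,\frac a{z^2}\,dz,\qquad
(R^2-1)\int_1^a\gamma\,dz=\int_1^{\sqrt a}\Big(\gamma-\frac1\gamma\Big)\Big(\frac a{z^2}-1\Big)dz .
\]
Hence $1<R^2<a$.

On $(0,1)$ we have $a^2-z^2>a^2-1$. With $B$ the Euler beta function, the first equation in \eqref{two} gives
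\[
\rho^2(a^2-1)<\frac{B(\frac14,\frac32)}{B(\frac34,\frac12)}=\frac16\Big(\frac{\Gamma(1/4)}{\Gamma(3/4)}\Big)^2<\frac32,
\]
because $\Gamma(1/4)<3.63$ and $\Gamma(3/4)>1.22$. Thus
\[
R^2<\frac{3a^{3/2}}{2(a^2-1)}.
\]
The right side decreases in $a$. At $a=3$ it is less than one, so $a<3$. At $a=\sqrt3$ it equals $\frac34\,3^{3/4}<\sqrt3$, so $R^2<\sqrt3$ if $a\ge\sqrt3$. If $a<\sqrt3$, then $R^2<a<\sqrt3$.
\end{proof}

\end{document}
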